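# A short proof of the strong Feller property for singular stochastic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, under weaker assumptions, of the theorem of Hairer and Mattingly on the strong Feller property for random dynamical systems that may blow up. For singular stochastic PDEs, we show that the shift of the noise which couples two solutions is obtained by simply letting the initial condition depend on time. In that case no differentiability of the solution map is needed.

**Contents**

1. Introduction
2. Abstract framework
3. The strong Feller property
4. Application to singular stochastic PDEs

Appendix A. A chain rule

## 1 Introduction

A Markov operator $\mathfrak P$ on a metric space is *strong Feller* if $\mathfrak P\Psi$ is continuous for every bounded measurable $\Psi$. This property is a standard route to unique ergodicity, since it forces distinct ergodic invariant measures to have disjoint supports [DZ96]. For stochastic PDEs with non-degenerate noise, it is usually derived from the Bismut–Elworthy–Li formula [Bis84, EL94]. That formula calls for moment bounds on the linearised flow, or for a localisation which replaces them.

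For singular equations such as KPZ or $\Phi^4_3$, the general solution theory [Hai14] is local in time and gives no such bounds. Hairer and Mattingly [HM18] nevertheless obtained the strong Feller property in great generality. Their main result [HM18, Thm 3.2] assumes that an infinitesimal change of the initial condition can be cancelled by an adapted infinitesimal shift of the noise. They integrate these shifts along an ODE and apply Girsanov's theorem to the outcome. In [HM18, Thm 4.8], they deduce the property for a large class of equations solved by regularity structures.

Much of their work goes into making the integrated shift bounded, adapted and defined for every realisation of the noise. This involves a function measuring the distance to blow-up and a truncated, path-dependent version of the ODE. A separate result is then needed to evaluate a model at a randomly shifted noise. The application to stochastic PDEs further requires the derivatives of the solution in both the initial condition and the noise, linked by a variation of constants formula for modelled distributions.

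We prove both theorems without these constructions, using two observations. The first is that Girsanov's theorem need not be applied to the integrated shift. All that matters about a transformation of the noise is by how much it can raise the probability of an event. This quantity is subadditive under composition and lower semicontinuous under pointwise limits. It is therefore enough to bound it for one step of the Euler scheme, and there the shift is adapted by assumption. The ODE itself can be solved without truncation, for one realisation at a time.

The second observation is that, for a stochastic PDE, the ODE is unnecessary. Consider formally
$$\partial_s\phi=L\phi+F(\phi)+G(\phi)\xi ,$$
and let $\phi^\lambda$ be the solution starting from $\bar u+\lambda(u-\bar u)$. Let $\chi$ rise from $0$ to $1$ in a short time and set $w(s)=\phi^{\chi(s)}(s)$. Then $w$ starts from $\bar u$, merges with the solution starting from $u$, and solves the equation driven by $\xi+h$, where
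$$h(s)=\chi'(s)\,G(w(s))^{-1}\,\partial_\lambda\phi^\lambda(s)\big|_{\lambda=\chi(s)} .\tag{1.1}$$
This shift is explicit, adapted and of size $\|u-\bar u\|$. We show that the computation remains valid for modelled distributions, even when $\lambda\mapsto\phi^\lambda$ is only Lipschitz.

**Remark 1.1.** The assumptions of [HM18] provide only the two partial derivatives of the flow, while the proof given there uses the chain rule. To cover the theorem as stated, we justify this step in the appendix. The appendix is not needed if the flow is jointly differentiable, nor is it used in Section 4.

Several ideas used here come from earlier work. The compensating shift and the ODE (3.3) are those of [HM18], and coupling by a change of measure goes back at least to [ATW06]. Flows of adapted vector fields on Wiener space were built by successive approximation in [Dri92, Hsu95]. To first order in $u-\bar u$, (1.1) is the classical control behind Bismut's formula, see [Tha97, AT99], and it appears in that form in [HM18]. The point of (1.1) is that moving the initial condition makes this control exact. Localised Bismut formulas give the strong Feller property for rough differential equations [HP13] and for the $P(\Phi)_2$ model [TW18], in the latter case with a Hölder modulus. The criterion of [HM18] is applied to the Navier–Stokes equations in [ZZ17, HZ24].

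Section 2 states the abstract assumptions and Section 3 proves the abstract theorem. Section 4 treats stochastic PDEs directly. No result of [HM18] is used in the proofs.

## 2 Abstract framework

We work in the setting of [HM18, Sec. 2], keeping only the assumptions that we need. Let $\Omega$ be a separable Banach space carrying a centred Gaussian measure $\mathbf P$ with Cameron–Martin space $\mathcal H=L^2(\mathbb R,H_0)$. Let $\mathcal F_s$ be the completed $\sigma$-algebra generated by the noise before time $s$. The noise enters the dynamics through a random variable $\boldsymbol\xi:\Omega\to\mathcal M$ with law $\nu$. Here $\mathcal M$ is a complete separable metric space whose elements we call models.

The state space is a separable Banach space $U$, to which we add an isolated cemetery point: $\bar U=U\cup\{\dagger\}$. For $0\le s\le t\le r\le1$, the maps $\Phi_{s,t}:\bar U\times\mathcal M\to\bar U$ satisfy
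$$\Phi_{s,t}(\dagger,\xi)=\dagger ,\qquad \Phi_{t,r}(\Phi_{s,t}(u,\xi),\xi)=\Phi_{s,r}(u,\xi).\tag{2.1}$$
We write $\Phi_t=\Phi_{0,t}$, $\Phi=\Phi_1$ and $\mathcal N_t=\{(u,\xi):\Phi_t(u,\xi)\neq\dagger\}$. The sets $\mathcal N_t$ decrease with $t$. The Markov operator of interest is
$$\mathfrak P(u,B)=\mathbf P\big(\Phi(u,\boldsymbol\xi)\in B\big).$$

**Assumption 1.** For every $t\in(0,1]$, the set $\mathcal N_t$ is open and $\Phi_t$ is continuous on it. The union of these sets is $U\times\mathcal M$.

### 2.1 Shifts of the noise

Fix $p\in(2,\infty)$ and a separable Banach space $X_0$ continuously embedded in $H_0$. Set $E=L^p([0,1],X_0)$, with the norm scaled so that $\|h\|_{\mathcal H}\le\|h\|_E$. Write $\pi_sh=h\mathbf 1_{[0,s]}$ and $E_s=\pi_sE$.

**Assumption 2.** There is a continuous action $\tau:E\times\mathcal M\to\mathcal M$ such that, for every deterministic $h\in E$,
$$\boldsymbol\xi(\omega+h)=\tau(h,\boldsymbol\xi(\omega))\quad\text{almost surely.}\tag{2.2}$$

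Because of blow-up, our shifts are defined on only part of $\mathcal M$. We therefore use a local notion of adaptedness.

**Definition 2.1.** Let $K\subset\mathcal M$ be Borel. A Borel map $a:K\to E$ is *adapted* if, for every $s$, there is an $\mathcal F_s$-measurable random variable which equals $\pi_sa(\boldsymbol\xi)$ on $\{\boldsymbol\xi\in K\}$.

**Assumption 3.** The map $\tau(\cdot,\xi)$ is locally Lipschitz for every $\xi$, and the following hold for every $t\in(0,1]$.

1. For $h\in E_t$, one has $\Phi_{t,1}(u,\tau(h,\xi))=\Phi_{t,1}(u,\xi)$.
2. At every $(u,\xi)\in\mathcal N_t$, the map $\Phi_t(\cdot,\xi)$ has a Fréchet derivative $D\Phi_t(u,\xi)$. The map $h\mapsto\Phi_t(u,\tau(h,\xi))$ has a Fréchet derivative $\mathcal D\Phi_t(u,\xi)$ at $h=0$.
3. There is a locally Lipschitz map $A_t:\mathcal N_t\to L(U,E_t)$ such that $\xi\mapsto A_t(u,\xi)v$ is adapted for all $u,v\in U$, and
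$$D\Phi_t(u,\xi)v+\mathcal D\Phi_t(u,\xi)A_t(u,\xi)v=0 .\tag{2.3}$$

**Remark 2.2.** These assumptions follow from Assumptions 1–5 of [HM18], and all but two appear there explicitly. The $\mathcal N_t$ cover $U\times\mathcal M$ because the function $r_t$ of [HM18] is finite at $t=0$, continuous in $t$, and finite exactly on $\mathcal N_t$. For adaptedness, take $A_t=A_t^{(t)}$ in their notation. For $s\le t$, the variable required by Definition 2.1 is $A_t^{(s)}(u,\boldsymbol\xi)v$, extended by zero outside the $\mathcal F_s$-measurable event $\{(u,\boldsymbol\xi)\in\mathcal N_s\}$. We make no further use of $r$ or of the $A_t^{(s)}$.

## 3 The strong Feller property

We first introduce the quantity that measures the cost of modifying the noise, and then bound it along the Euler scheme. We normalise the total variation distance as $\|\mu-\mu'\|_{\rm TV}=\sup_B(\mu(B)-\mu'(B))$.

### 3.1 The excess of a random model

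This subsection relies only on Assumption 2. A *random model* is a measurable map $Y:\Omega_Y\to\mathcal M$ defined on some event $\Omega_Y$. Its *excess* is
$$\operatorname{exc}(Y)=\sup_{B\text{ Borel}}\big(\mathbf P(Y\in B)-\nu(B)\big).$$
The restriction of $\boldsymbol\xi$ to any event has excess zero.

Suppose that $\Phi(\bar u,Y)=\Phi(u,\boldsymbol\xi)$ on $\Omega_Y$. Then, for every Borel set $B\subset\bar U$,
$$\mathfrak P(u,B)\le\mathbf P(\Omega_Y^c)+\mathbf P(\Phi(\bar u,Y)\in B)\le\mathbf P(\Omega_Y^c)+\mathfrak P(\bar u,B)+\operatorname{exc}(Y),$$
so that
$$\|\mathfrak P(u,\cdot)-\mathfrak P(\bar u,\cdot)\|_{\rm TV}\le\mathbf P(\Omega_Y^c)+\operatorname{exc}(Y).\tag{3.1}$$

**Lemma 3.1.**

1. *If $Y_n\to Y$ on $\Omega_Y$, then $\operatorname{exc}(Y)\le\liminf_n\operatorname{exc}(Y_n)$.*
2. *If $a:K\to E$ is adapted with $\|a\|_E\le c$, and $Y$ takes values in $K$, then*
$$\operatorname{exc}\big(\tau(a(Y),Y)\big)\le\operatorname{exc}(Y)+c/2 .$$

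Note that the process $a(Y)$ is not required to be adapted.

*Proof.* For open $B$, Fatou's lemma gives $\mathbf P(Y\in B)\le\nu(B)+\liminf\operatorname{exc}(Y_n)$. The first claim follows by outer regularity of $\nu$.

For the second, set $T\xi=\tau(a(\xi),\xi)$ for $\xi\in K$. Then
$$\mathbf P(TY\in B)\le\operatorname{exc}(Y)+\nu(T^{-1}B)\le\operatorname{exc}(Y)+\operatorname{exc}(T\boldsymbol\xi)+\nu(B),$$
so it suffices to show that $\operatorname{exc}(T\boldsymbol\xi)\le c/2$.

Let $I_j=(j/n,(j+1)/n]$. Call $h=\sum_{j<n}b_j\mathbf 1_{I_j}$ *simple* if each $b_j$ is $\mathcal F_{j/n}$-measurable and takes countably many values in $X_0$. For such $h$, (2.2) gives $\tau(h,\boldsymbol\xi)=\boldsymbol\xi(\omega+h(\omega))$ almost surely. If $h$ is also bounded, Girsanov's theorem shows that $\omega+h(\omega)$ has law $\mathbf P$ under the measure
$$\mathbf Q=\exp\Big(-\int_0^1\langle h,d\omega\rangle-\tfrac12\|h\|_{\mathcal H}^2\Big)\mathbf P .$$
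Pinsker's inequality then yields
$$\operatorname{exc}(\tau(h,\boldsymbol\xi))\le\|\mathbf P-\mathbf Q\|_{\rm TV}\le\Big(\tfrac12\mathbf E\log\frac{d\mathbf P}{d\mathbf Q}\Big)^{1/2}=\tfrac12\big(\mathbf E\|h\|_{\mathcal H}^2\big)^{1/2}.\tag{3.2}$$

For $g\in E$, let $Q_ng$ vanish on $I_0$ and equal, on each later $I_j$, the average of $g$ over $I_{j-1}$. The $Q_n$ are contractions of $E$ and converge strongly to the identity, as one checks on continuous $g$. By adaptedness, the value of $Q_na(\boldsymbol\xi)$ on $I_j$ extends from $\{\boldsymbol\xi\in K\}$ to an $\mathcal F_{j/n}$-measurable variable. Rounding these variables to a countable dense subset of $X_0$ gives a simple process $h_n$ with
$$\|h_n-Q_na(\boldsymbol\xi)\|_E\le1/n\quad\text{on }\{\boldsymbol\xi\in K\}.$$
Replace $b_j$ by zero from the first index $j$ for which $\|\sum_{i\le j}b_i\mathbf 1_{I_i}\|_E>c+1/n$. This keeps $h_n$ simple, changes nothing on $\{\boldsymbol\xi\in K\}$, and ensures $\|h_n\|_E\le c+1/n$ everywhere. Since $\tau(h_n,\boldsymbol\xi)\to T\boldsymbol\xi$ on $\{\boldsymbol\xi\in K\}$, we conclude by (3.2) and the first claim. ∎

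### 3.2 The abstract theorem

By Remark 2.2, the following result contains [HM18, Thm 3.2].

**Theorem 3.2.** *Under Assumptions 1–3, the map $u\mapsto\mathfrak P(u,\cdot)$ is continuous in total variation. In particular, $\mathfrak P$ is strong Feller.*

*Proof.* Since $\dagger$ is isolated, it suffices to prove continuity at $u\in U$. Given $\varepsilon>0$, Assumption 1 provides $t>0$ and a compact set $K\subset\mathcal M$ with $\{u\}\times K\subset\mathcal N_t$ and $\nu(K)\ge1-\varepsilon$. For $C$ large enough, the open set
$$\mathcal O=\{(x,\xi)\in\mathcal N_t:\|A_t(x,\xi)\|<C\}$$
contains $\{u\}\times K$. By compactness of $K$ and continuity of $\tau$, there is $\delta>0$ such that $(x,\tau(h,\xi))\in\mathcal O$ whenever $\xi\in K$, $\|x-u\|<\delta$ and $\|h\|_E<C\delta$.

Let $\bar u=u+v$ with $\|v\|<\delta$, and set $u_\lambda=u+\lambda v$. For each $\xi\in K$, consider the ODE in $E_t$
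$$\partial_\lambda h_\lambda=A_t(u_\lambda,\tau(h_\lambda,\xi))v ,\qquad h_0=0 .\tag{3.3}$$
On $[0,1]\times\{\|h\|_E<C\delta\}$, its right-hand side is locally Lipschitz and bounded by $C\|v\|<C\delta$. The solution therefore exists up to $\lambda=1$, and both it and its Euler approximations stay in this ball. The approximations converge, because the vector field is Lipschitz near the compact graph of the solution. Define $Y=\tau(h_1,\boldsymbol\xi)$ on $\{\boldsymbol\xi\in K\}$.

By (2.3), the two partial derivatives of the continuous map
$$(\lambda,\mu)\mapsto\Phi_t(u_\lambda,\tau(h_\mu,\xi))$$
add up to zero on the diagonal. This map is thus constant on the diagonal (Lemma A.1), which gives $\Phi_t(\bar u,Y)=\Phi_t(u,\boldsymbol\xi)$. Since $h_1\in E_t$, (2.1) and Assumption 3.1 imply $\Phi(\bar u,Y)=\Phi(u,\boldsymbol\xi)$, whether or not blow-up occurs after time $t$.

It remains to bound the excess of $Y$. As $\tau$ is an action, the Euler scheme with step $1/n$ produces the random models
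$$Y_0=\boldsymbol\xi|_{\{\boldsymbol\xi\in K\}},\qquad Y_{j+1}=\tau(a_j(Y_j),Y_j),\qquad a_j=\tfrac1nA_t(u_{j/n},\cdot)v .$$
On the set $\{\xi:(u_{j/n},\xi)\in\mathcal O\}$, in which $Y_j$ takes its values, $a_j$ is adapted and bounded by $C\|v\|/n$. Applying the second part of Lemma 3.1 $n$ times gives $\operatorname{exc}(Y_n)\le C\|v\|/2$. By the first part, the same bound holds for the limit $Y$. Hence (3.1) yields
$$\|\mathfrak P(u,\cdot)-\mathfrak P(\bar u,\cdot)\|_{\rm TV}\le\varepsilon+\tfrac12C\|\bar u-u\| .$$
Letting $\bar u\to u$ and then $\varepsilon\to0$ completes the proof. ∎

## 4 Application to singular stochastic PDEs

We now prove the strong Feller property for the equations of [HM18, Sec. 4]. Instead of verifying Assumption 3, we construct the shift (1.1) and use Section 3.1 directly.

### 4.1 The setting

We use the notation of [Hai14]. Space is a torus, $L$ is a homogeneous elliptic operator of order $2q\ge2$ with constant coefficients, and time has scaling weight $2q$. Let $P$ be the Green function of $\partial_t-L$. We are given a regularity structure $\mathcal T$ containing the polynomials $\bar{\mathcal T}$, with integration map $\mathcal I$. We take for $\mathcal M$ the space of nice admissible models of [HM18, Sec. 4.1].

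The equation, posed in $\mathcal D^{\gamma,\eta}$, is
$$\boldsymbol\Phi=\mathcal P\mathbf 1_+\big(F(\boldsymbol\Phi)+N\big)+Pu .\tag{4.1}$$
Here $u$ belongs to the closure $U$ of the smooth functions in $\mathcal C^\eta$, and $N\in\mathcal T$ is fixed by the structure group. The operator $\mathcal P$ is non-anticipative, $\mathcal R\mathcal Pg=P\star\mathcal Rg$, and $\mathcal Pg-\mathcal Ig$ takes values in $\bar{\mathcal T}$. Truncation below degree $\gamma$ is understood throughout.

The nonlinearity acts pointwise through a map $F:\hat V_{<\gamma}\to\bar V_{<\bar\gamma}$, where $\hat V=V+\mathbb R\,\mathcal IN$. The finite-dimensional sectors $V$ and $\bar V$ satisfy
$$\bar{\mathcal T}\subset V\subset\bar{\mathcal T}\oplus\mathcal T_{\ge\zeta},\qquad\bar{\mathcal T}\subset\bar V\subset\bar{\mathcal T}\oplus\mathcal T_{\ge\bar\zeta},\qquad\mathcal I\bar V_{<\bar\gamma}\subset V .$$
The exponents satisfy $\eta,\bar\eta>-2q$, $\eta\le\zeta$, $\eta\vee0<(\bar\eta\wedge\bar\zeta)+2q$, and
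$$0<\bar\gamma\le\zeta\le\bar\zeta+2q ,\qquad\zeta<\gamma<2 .\tag{4.2}$$

**Assumption 4.** The map $F$ is strongly locally Lipschitz from $\mathcal D^{\gamma,\eta}$ to $\mathcal D^{\bar\gamma,\bar\eta}$, locally uniformly in the model. The model $\boldsymbol\xi$ is the limit in probability of $\mathscr L_\varepsilon(\rho^\varepsilon\star\omega)$, where $\rho^\varepsilon$ is a compactly supported mollifier and $\mathscr L_\varepsilon$ is a renormalised canonical lift. The part of $\boldsymbol\xi$ lying before time $s$ is $\mathcal F_s$-measurable.

**Assumption 5.** Smooth functions are dense in $X_0$, and $\mathcal C^\zeta\subset X_0\subset H_0$ are continuously embedded spaces of distributions. The space $\mathcal C^\zeta$ acts on $X_0$ by multiplication. There is a continuous action $\tau$ of $E$ on $\mathcal M$ with $\tau(h,\mathscr L_\varepsilon\theta)=\mathscr L_\varepsilon(\theta+h)$ for smooth $\theta$ and $h$.

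There is also a strictly positive $G\in\mathcal C^2(\mathbb R)$, constant unless $\hat V=V$, with the following property. For $h\in E$ supported in $(0,1)$, the solution of (4.1) with model $\tau(h,\xi)$ has the same lifetime and the same reconstruction as the unique solution, with model $\xi$, of
$$\hat{\boldsymbol\Phi}=\mathcal P\mathbf 1_+\big(F(\hat{\boldsymbol\Phi})+N\big)+P\star\big(G(\langle\mathbf 1,\hat{\boldsymbol\Phi}\rangle)h\big)+Pu .\tag{4.3}$$

**Remark 4.1.** These hypotheses are contained in the setting of [HM18, Sec. 4.1] and its Assumptions 6, 7, 10 and 11. The inequalities $\zeta<\gamma<2$ are implicit there: the first is needed for their use of [Hai14, Prop. 3.28], and the second is forced by their condition $E\subset\mathcal C^{\gamma-2}$. We do not need their Assumption 8 (the form of the renormalised equation) or Assumption 9 (differentiability of $F$).

We use three standard facts.

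* **(F1)** [Hai14, Thm 3.10]. For $\beta>0$ and $g\in\mathcal D^\beta$, the reconstruction $\mathcal Rg$ is the only distribution satisfying
$$|(\mathcal Rg-\Pi_zg(z))(\psi_z^\delta)|\lesssim\delta^\beta\tag{4.4}$$
for test functions rescaled to size $\delta$ around $z$. It is local, and the constant is controlled by the norms of $g$ and of the model.
* **(F2)** [Hai14, Prop. 3.28]. On $\mathcal D^\gamma(V)$ one has $\mathcal Rg=\langle\mathbf 1,g\rangle$, and $\mathcal R$ is bounded with values in $\mathcal C^\zeta$.
* **(F3)** [Hai14, Thm 7.8 and Sec. 7.3]. Equation (4.1) has a unique maximal solution, whose restriction to times before $s$ depends only on the model before $s$. Near any $(u,\xi)$, the solutions exist on a common time interval, on which they are jointly Lipschitz in $(u,\xi)$ for the $\mathcal D^{\gamma,\eta}$ distance. If the lifetime is at most $1$, the $\mathcal C^\eta$ norm of $\mathcal R\boldsymbol\Phi$ blows up at that time.

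It follows from (F1) that reconstructions converge as distributions if the models converge and the $g_n$ converge uniformly while staying bounded in $\mathcal D^\beta$. Indeed, the $\mathcal Rg_n$ are bounded and every limit point satisfies (4.4).

We set $\Phi(u,\xi)=(\mathcal R\boldsymbol\Phi)(1)$ if the lifetime exceeds $1$, and $\Phi(u,\xi)=\dagger$ otherwise. The operator $\mathfrak P$ is defined as before.

**Lemma 4.2.** *Assumption 2 holds.*

*Proof.* Let $h$ be smooth and compactly supported in $(0,1)$, and write $\boldsymbol\xi_\varepsilon=\mathscr L_\varepsilon(\rho^\varepsilon\star\omega)$. Then $\boldsymbol\xi_\varepsilon(\omega+h)=\tau(\rho^\varepsilon\star h,\boldsymbol\xi_\varepsilon(\omega))$. Cameron–Martin shifts preserve convergence in probability, so (2.2) follows as $\varepsilon\to0$. Such $h$ are dense in $E$, and both sides of (2.2) are continuous in probability as functions of $h$. For the left-hand side, this follows from Lusin's theorem and the Cameron–Martin formula. ∎

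### 4.2 Moving the initial condition

Fix $u\in U$ and a compact set $K\subset\mathcal M$. By (F3) and compactness, there is $t\in(0,1)$ such that, for $\xi\in K$ and initial conditions near $u$, the solutions exist beyond time $t$. On $[0,t]$ they are bounded, and Lipschitz in the initial condition, uniformly over $K$. Implicit constants below depend only on $u$ and $K$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ which equals $0$ before time $t/3$ and $1$ after time $2t/3$. For a family $(g^\lambda)_{\lambda\in[0,1]}$ of modelled distributions, write
$$g^\chi(s,x)=g^{\chi(s)}(s,x).$$
In the next lemma, all spaces are taken over the time window $(t/4,t)$, where the weights at time zero play no role.

**Lemma 4.3.** *Let $\beta>0$ and let $S$ be a finite-dimensional sector whose degrees are all at least $\beta-2q$.*

1. *If $\lambda\mapsto g^\lambda\in\mathcal D^\beta(S)$ is Lipschitz, then $g^\chi\in\mathcal D^\beta(S)$. Its norm is controlled by the supremum and the Lipschitz constant of the family.*
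2. *If $g\in\mathcal D^\beta(S)$ and $\varphi$ is a smooth function of time, then $\varphi g\in\mathcal D^\beta(S)$ and $\mathcal R(\varphi g)=\varphi\,\mathcal Rg$.*

*Proof.* For points $z,\bar z$ at times $s,\bar s$ with $|z-\bar z|\le1$, write
$$g^\chi(z)-\Gamma_{z\bar z}g^\chi(\bar z)=\big(g^{\chi(s)}-g^{\chi(\bar s)}\big)(z)+\big(g^{\chi(\bar s)}(z)-\Gamma_{z\bar z}g^{\chi(\bar s)}(\bar z)\big).$$
In degree $\ell$, the second term is $O(|z-\bar z|^{\beta-\ell})$ by definition. The first is $O(|s-\bar s|)=O(|z-\bar z|^{2q})$, and $2q\ge\beta-\ell$. This proves the first claim, and the same estimate shows that $\varphi g\in\mathcal D^\beta$. Finally,
$$\big(\varphi\mathcal Rg-\varphi(s)\Pi_zg(z)\big)(\psi_z^\delta)=\big(\mathcal Rg-\Pi_zg(z)\big)(\varphi\psi_z^\delta)+\big(\Pi_zg(z)\big)\big((\varphi-\varphi(s))\psi_z^\delta\big).$$
The first term is $O(\delta^\beta)$ by (4.4). The second is $O(\delta^{\beta-2q}\delta^{2q})$, since $\varphi-\varphi(s)$ is of order $\delta^{2q}$ at scale $\delta$. We conclude by the uniqueness in (F1). ∎

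Let $\bar u$ be close to $u$, let $\xi\in K$, and let $\boldsymbol\Phi^\lambda$ solve (4.1) with initial condition $\bar u+\lambda(u-\bar u)$. Set $\mathbf W=\boldsymbol\Phi^\chi$. This function equals $\boldsymbol\Phi^0$ before time $t/3$ and $\boldsymbol\Phi^1$ after time $2t/3$, so it is defined throughout the lifetime of $\boldsymbol\Phi^1$.

**Proposition 4.4.** *There is a function $k$, supported in $[t/3,2t/3]$ and satisfying $\|k(s)\|_{\mathcal C^\zeta}\lesssim\|u-\bar u\|$ for almost every $s$, such that*
$$\mathbf W=\mathcal P\mathbf 1_+\big(F(\mathbf W)+N\big)+P\star k+P\bar u\tag{4.5}$$
*throughout the lifetime of $\boldsymbol\Phi^1$.*

*Proof.* On the window $(t/4,t)$, set
$$y^\lambda=\boldsymbol\Phi^\lambda-\boldsymbol\Phi^0,\qquad f^\lambda=F(\boldsymbol\Phi^\lambda)-F(\boldsymbol\Phi^0).$$
The term $\mathcal IN$ cancels in $y^\lambda$. These families are therefore Lipschitz with values in $\mathcal D^\gamma(V)$ and $\mathcal D^{\bar\gamma}(\bar V)$, with constants $\lesssim\|u-\bar u\|$. They satisfy $(\partial_t-L)\mathcal Ry^\lambda=\mathcal Rf^\lambda$. By (4.2), Lemma 4.3 applies to both. In particular, $\mathbf W=\boldsymbol\Phi^0+y^\chi$ and $F(\mathbf W)=F(\boldsymbol\Phi^0)+f^\chi$ are modelled distributions. Define
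$$k=(\partial_t-L)\mathcal Ry^\chi-\mathcal Rf^\chi .\tag{4.6}$$

To bound $k$, replace $y$ and $f$ by their Bernstein polynomials,
$$y_n^\lambda=\sum_{j=0}^n\binom nj\lambda^j(1-\lambda)^{n-j}y^{j/n},$$
and likewise $f_n^\lambda$. These converge uniformly in $\lambda$, and their Lipschitz constants are no larger than those of $y$ and $f$. Since $y_n^\chi$ and $f_n^\chi$ are finite sums whose coefficients are smooth functions of time, Lemma 4.3 and the Leibniz rule give
$$(\partial_t-L)\mathcal Ry_n^\chi-\mathcal Rf_n^\chi=k_n ,\qquad k_n(s)=\chi'(s)\,\big(\mathcal R\,\partial_\lambda y_n^\lambda\big)(s)\big|_{\lambda=\chi(s)} .$$
Each $k_n$ is supported in $[t/3,2t/3]$, and $\|k_n(s)\|_{\mathcal C^\zeta}\lesssim\|u-\bar u\|$ by (F2). Moreover, $y_n^\chi$ and $f_n^\chi$ converge uniformly to $y^\chi$ and $f^\chi$, and they stay bounded in $\mathcal D^\gamma$ and $\mathcal D^{\bar\gamma}$ by Lemma 4.3. Hence $k_n\to k$ as distributions, so $k$ inherits the support and the bound. We extend $k$ by zero outside the window.

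As $k$ is bounded and $\gamma<2q$, we have $P\star k\in\mathcal C^\gamma$, which we identify with its Taylor jet. Let $\mathbf Z$ be the difference of the two sides of (4.5). It has three properties.

* It vanishes before time $t/3$, where $\mathbf W=\boldsymbol\Phi^0$ and $k=0$.
* It satisfies $(\partial_t-L)\mathcal R\mathbf Z=0$. On the window this is (4.6) together with the equation for $\boldsymbol\Phi^0$. After time $2t/3$ it is the equation for $\boldsymbol\Phi^1$.
* It takes values in $\bar{\mathcal T}$. Indeed, at each point $\mathbf W$ equals some $\boldsymbol\Phi^\lambda$, so $\mathbf W-\mathcal I(F(\mathbf W)+N)\in\bar{\mathcal T}$.

The first two give $\mathcal R\mathbf Z=0$. By the third and (4.4), $\Pi_z\mathbf Z(z)$ is a polynomial of degree less than $\gamma$ which vanishes to order $\gamma$ at $z$. Hence $\mathbf Z=0$. ∎

We can now prove the strong Feller statement of [HM18, Thm 4.8].

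**Theorem 4.5.** *Under Assumptions 4 and 5, the map $u\mapsto\mathfrak P(u,\cdot)$ is continuous in total variation. In particular, $\mathfrak P$ is strong Feller.*

*Proof.* Fix $u$, $K$ and $\bar u$ as above, and for $\xi\in K$ set
$$h(\xi)=k\,/\,G(\langle\mathbf 1,\mathbf W\rangle).$$
On the support of $k$, the function $1/G(\langle\mathbf 1,\mathbf W(s)\rangle)$ is bounded in $\mathcal C^\zeta$. Indeed, either $G$ is constant, or (F2) applies to each $\boldsymbol\Phi^\lambda$ and we use that $G$ is positive and $\mathcal C^2$. Thus $\|h(\xi)(s)\|_{X_0}\le C\|u-\bar u\|$, with $C$ depending only on $u$ and $K$.

By the Lusin–Souslin theorem [Kec95, Thm 15.1], the Borel $\sigma$-algebras of the separable spaces $X_0$ and $E$ are generated by pairings with test functions. In particular $h(\xi)\in E$. By (F3), Lemma 4.3 and (4.6), $k$ depends continuously on $\xi\in K$ as a distribution. It is also uniformly bounded, and $\mathbf W$ is continuous in $\xi$ for the uniform norm on the window. Hence $h$ is continuous in $\xi$ as a distribution, and so is Borel with values in $E$.

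To see that $h$ is adapted, let $\sigma_s:\mathcal M\to\mathbb R^{\mathbb N}$ be a continuous map listing countably many evaluations that determine the model before time $s$. By (F3) and the locality of (4.6), $\pi_sh(\xi)$ depends only on $\sigma_s(\xi)$. Since $K$ is compact, this dependence is again continuous in the sense of distributions, hence Borel. As $\sigma_s(\boldsymbol\xi)$ is $\mathcal F_s$-measurable, $h$ is adapted.

With this choice of $h$, equation (4.5) is exactly (4.3) with initial condition $\bar u$. By Assumption 5, the solution of (4.1) with data $(\bar u,\tau(h,\xi))$ therefore has reconstruction $\mathcal R\mathbf W$, which equals $\mathcal R\boldsymbol\Phi^1$ after time $2t/3$. The two solutions either blow up together or agree at time $1$, so
$$\Phi(\bar u,\tau(h(\xi),\xi))=\Phi(u,\xi),\qquad\xi\in K .$$
Applying Lemma 3.1 and (3.1) to $Y=\tau(h(\boldsymbol\xi),\boldsymbol\xi)$ gives
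$$\|\mathfrak P(u,\cdot)-\mathfrak P(\bar u,\cdot)\|_{\rm TV}\le\nu(K^c)+\tfrac12C\|u-\bar u\| .$$
We conclude by letting $\bar u\to u$ and then $\nu(K^c)\to0$. ∎

**Remark 4.6.** For systems, the proof is the same with $1/G$ replaced by the inverse matrix. The hypotheses are verified for the $\Phi^4_3$ model and the coupled KPZ equations in [HM18, Sec. 5]. Those verifications apply unchanged and we do not repeat them.

## Appendix A. A chain rule

The following lemma is immediate when $m$ is jointly differentiable. In general it follows from a category argument, of the kind used for the equation $\partial_xf=\partial_yf$ in [CR75].

**Lemma A.1.** *Let $m:[0,1]^2\to U$ be continuous. Suppose that at every point of the diagonal both partial derivatives exist and $\partial_1m+\partial_2m=0$. Then $f(x)=m(x,x)$ is constant.*

*Proof.* Fix $\varepsilon>0$. Let $Z$ be the closed set of points having no neighbourhood in $[0,1]$ on which $f$ is $2\varepsilon$-Lipschitz. By continuity, $f$ is $2\varepsilon$-Lipschitz on every interval whose interior avoids $Z$. It therefore suffices to show that $Z$ is empty.

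For $w$ in a countable dense subset of $U$ and $n\ge1$, let $C_{w,n}$ be the set of $x$ such that, whenever $|y-x|<1/n$,
$$\|m(y,x)-f(x)-(y-x)w\|\le\varepsilon|y-x| ,\qquad\|m(x,y)-f(x)+(y-x)w\|\le\varepsilon|y-x| .$$
These sets are closed, and they cover $[0,1]$ by hypothesis. If $Z\ne\emptyset$, Baire's theorem gives $w$, $n$ and a relatively open interval $I$ of length less than $1/n$ with $\emptyset\ne I\cap Z\subset C_{w,n}$.

For $x,y\in I\cap Z$, apply the first inequality at $x$ and the second at $y$. They show that both $f(x)$ and $f(y)$ lie within $\varepsilon|y-x|$ of $m(y,x)-(y-x)w$, so
$$\|f(y)-f(x)\|\le2\varepsilon|y-x| .$$
This extends to all $x<y$ in $I$ by cutting $[x,y]$ at its first and last points in $Z$, if there are any. Thus $f$ is $2\varepsilon$-Lipschitz on $I$, which contradicts $I\cap Z\neq\emptyset$. ∎
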